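# De Giorgi's subadditive envelope of the relaxed area and sets of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In codimension at least two, the $L^1$-relaxed area of a graph is not subadditive in the domain. De Giorgi introduced its countably subadditive envelope and conjectured that the envelope is recovered by deleting a small set from the domain. This was known for $W^{1,1}$ maps from a planar domain to the circle. We show that the formula, with deleted sets of finite $\mathcal H^{n-2}$ measure, holds for all maps $\mathbb R^n\supset\Omega\to\mathbb R^N$ of finite relaxed area if and only if $\min(n,N)\le2$. With polyhedral deleted sets of codimension two, it holds for every $L^1$ map in all dimensions. We also prove a structure theorem for the envelope, and show that subadditivity fails even for a Sobolev homeomorphism.

## 1. Introduction

Let $n\ge2$, $N\ge1$, and let $\Omega\subset\mathbb R^n$ be bounded and open. For a matrix $G$ put $a(G)=\sqrt{\det(I+G^TG)}$. This is the Euclidean norm of the vector of all minors of $G$, including the empty minor $1$. For locally Lipschitz $v$, let $A(v,U)=\int_U a(\nabla v)\,dx$ be the area of the graph over $U$. For $u\in L^1(\Omega;\mathbb R^N)$, open $U\subset\Omega$ and arbitrary $E\subset\Omega$, define

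$$F(u,U)=\inf\Big\{\liminf_k A(v_k,U):\ v_k\in C^1(U;\mathbb R^N),\ v_k\to u\text{ in }L^1(U)\Big\},$$

$$S(u,E)=\inf\Big\{\sum_{i=1}^\infty F(u,U_i):\ U_i\subset\Omega\text{ open},\ E\subset\bigcup_iU_i\Big\}.$$

Thus $F$ is the relaxed area and $S$ is De Giorgi's envelope [DG].

### Previous results

Acerbi and Dal Maso [ADM] confirmed De Giorgi's prediction that $F(u,\cdot)$ need not be subadditive. Their examples are the triple junction and the vortex $x/|x|$. On a disc, $F$ has since been computed for the triple junction [BP, S1] and for the vortex [BES1, BES2]. For the different functional obtained by relaxing under strict $BV$ convergence, Scala [S2] proved that the planar relaxed area is a measure. See [MS] for a recent account.

Conjecture 3 of [DG] concerns the recovery of $S$ from $F$ by deleting a small set. The best result we know is due to Bellettini, Scala and Scianna [BSS, Theorem 1.2]. For a Lipschitz domain $\Omega\subset\mathbb R^2$ and $u\in W^{1,1}(\Omega;\mathbb S^1)$, they prove that $F(u,\Omega)<\infty$, that $S(u,\cdot)=a(\nabla u)\mathcal L^2$, and that the following holds with $n=2$:

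$$S(u,\Omega)=\inf\big\{F(u,\Omega\setminus C):\ C\text{ closed in }\Omega,\ \mathcal H^{n-2}(C)<\infty\big\}.\tag{DG}$$

We take the planar statement from [BSS], where it is described as an adaptation of De Giorgi's conjecture, and read it in dimension $n$ as (DG). We have not compared it with the wording of [DG]. Our results also decide other natural smallness conditions on $C$.

### New results

Put $q=\min(n,N)$.

**Theorem 1.**

1. If $q\le2$, then (DG) holds for every bounded Lipschitz $\Omega$ and every $u$ with $F(u,\Omega)<\infty$.
2. If $q\ge3$, then (DG) fails for a continuous Sobolev map of finite relaxed area on a cube.
3. If $q\ge2$ and $s>n-2$, the variant of (DG) with the condition $\mathcal H^s(C)=0$ fails for such a map.

A corrected formula holds without any restriction. Let $\mathcal P(\Omega)$ be the class of unions, locally finite in $\Omega$, of compact convex polytopes of dimension at most $n-2$ contained in $\Omega$. For $n=2$ these are the locally finite sets of points.

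**Theorem 2.** For all $n\ge2$, $N\ge1$, every bounded open $\Omega$ and every $u\in L^1(\Omega;\mathbb R^N)$,

$$S(u,\Omega)=\inf\{F(u,\Omega\setminus C):\ C\in\mathcal P(\Omega)\}.\tag{1}$$

If $\Omega$ is Lipschitz and $F(u,\Omega\setminus D)<\infty$ for some compact $D\subset\Omega$, finite unions of polytopes suffice. If $u$ is bounded, the infimum is unchanged when we admit all relatively closed $C$ with $1/\operatorname{dist}(\cdot,C)\in L^1_{\rm loc}(\Omega)$.

The last class includes all compact sets of upper Minkowski dimension less than $n-1$.

**Theorem 3.** Suppose every point of $\Omega$ has a neighbourhood $U$ with $F(u,U)<\infty$, as is the case when $S(u,\Omega)<\infty$. Then $u\in BV_{\rm loc}$ and, on Borel sets,

$$S(u,\cdot)=a(\nabla u)\,\mathcal L^n+|D^su|+\sigma_u,$$

where $\sigma_u$ is a nonnegative Radon measure that

- (a) is singular with respect to $\mathcal L^n$;
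- (b) vanishes on every $C^1$ hypersurface;
- (c) vanishes on every Borel set of finite $\mathcal H^{n-q}$ measure.

In particular, $\sigma_u=0$ if $u$ is locally Lipschitz outside a closed set covered by countably many $C^1$ hypersurfaces. In general $\sigma_u$ cannot be dropped, and the exponent in (c) is sharp.

**Theorem 4.** Let $\Omega=(0,1)^n$.

- (i) If $q\ge2$, there are a continuous $u\in\bigcap_{p<q}W^{1,p}(\Omega;\mathbb R^N)$ and a relatively closed $C$ of Hausdorff dimension $n-q$ such that
$$F(u,\Omega\setminus C)=\int_\Omega a(\nabla u)<S(u,\Omega)\le F(u,\Omega)<\infty.$$
- (ii) If $N=n$, there are a homeomorphism $u\in\bigcap_{p<n}W^{1,p}$ of $\overline\Omega$ and open sets $U,V$ with $U\cup V=\Omega$ and $F(u,\Omega)>F(u,U)+F(u,V)$.
- (iii) If $n=N=2$, there is a bounded $u$ with $S(u,\Omega)<\infty$ and $F(u,\Omega\setminus D)=\infty$ for every compact $D\subset\Omega$. So the finiteness hypothesis in Theorem 1(1) cannot be omitted.

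*Proof of Theorem 1 from Theorems 2–4.* In part 1, Theorem 2 gives "$\ge$" in (DG), since a finite union of polytopes of dimension at most $n-2$ has finite $\mathcal H^{n-2}$ measure. Conversely, let $C$ be relatively closed with $\mathcal H^{n-2}(C)<\infty$. Then $\mathcal L^n(C)=|Du|(C)=0$, and $\sigma_u(C)=0$ by Theorem 3(c). Hence $S(u,\Omega)=S(u,\Omega\setminus C)\le F(u,\Omega\setminus C)$. Parts 2 and 3 follow from Theorem 4(i). ∎

### Method

The key idea of [BES2], which has precursors in [ADM, BP], is to place a prescribed surface over a collapsing sector of the domain. The $L^1$ limit does not see the surface, and the limiting cost is exactly its area. In [BES2] the surface solves a Plateau problem adapted to the vortex. We insert instead a *collapsed copy of the approximating graph itself*, which is available for every map. Its area is controlled by averaging over the centre of collapse, as in the Federer–Fleming deformation theorem [Fe, §4.2]. The examples use a Cantor construction of Ponomarev's type [P].

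## 2. Preliminaries

The letter $K$ denotes constants depending only on $n$ and $N$, unless stated otherwise. The open $\delta$-neighbourhood of $E$ is $E_\delta$.

**(F1)** By definition, $F(\cdot,U)$ is lower semicontinuous in $L^1$. Also $F(u,\cdot)$ is increasing, and superadditive on disjoint open sets. It follows that $S(u,\cdot)$ is a metric outer measure, hence a measure on Borel sets. Clearly $S(u,U)\le F(u,U)$ for open $U$.

**(F2)** Locally Lipschitz maps may be used in the definition of $F$. Indeed, $A$ is continuous in $W^{1,n}$ on bounded sets, and the Meyers–Serrin construction gives smooth approximations with arbitrarily small prescribed errors on each member of a locally finite cover. Since only minors of order at most $q$ occur, the same argument gives $F(w,U)\le A(w,U)$ for $w\in W^{1,q}(U)$.

**(F3)** (Acerbi–Dal Maso [ADM].) If $F(u,U)<\infty$, then $u\in BV(U)$ and
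$$F(u,U)\ge\int_Ua(\nabla u)+|D^su|(U).$$
Together with (F2), this gives $F=A$ for integrable locally Lipschitz maps.

**(F4)** If $\Phi$ is a $C^1$ diffeomorphism with $\|D\Phi\|,\|D\Phi^{-1}\|\le L$, then $F(u\circ\Phi,U)\le L^nF(u,\Phi(U))$. Also $a(G+G')\le(1+\|G'\|)^na(G)$. Both follow by applying a Lipschitz map of $\mathbb R^{n+N}$ to a graph.

**Area measures.** If $F(u,U)<\infty$, we can choose $v_k\in C^1(U)$ with
$$\sum_k\|v_k-u\|_{L^1(U)}<\infty,\qquad A(v_k,U)\to F(u,U),\qquad a(\nabla v_k)\mathcal L^n\overset{*}{\rightharpoonup}\mu\ \text{ in }U.$$
We call $(v_k)$ a *recovery sequence* and $\mu$ an *area measure* of $u$ on $U$. We have $\mu(U)\le F(u,U)$, $\mu\ge\mathcal L^n$ and $\mu\ge|Du|$. Moreover $\limsup_kA(v_k,E)\le\mu(E)$ for compact $E\subset U$.

**Squeezing.** For a Lipschitz map $Z$ on a bounded open $X\subset\mathbb R^n$, put $\operatorname{Ar}(Z)=\int_X|\partial_1Z\wedge\dots\wedge\partial_nZ|$. Let $Z_\eta=(p_\eta,g_\eta):X\to\mathbb R^n\times\mathbb R^N$ be Lipschitz maps with $\nabla Z_\eta\to\nabla Z_0$ in $L^\infty$. If $p_\eta$ is injective and locally bi-Lipschitz for $\eta>0$, a change of variables gives

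$$A\big(g_\eta\circ p_\eta^{-1},p_\eta(X)\big)=\operatorname{Ar}(Z_\eta)\longrightarrow\operatorname{Ar}(Z_0).\tag{2}$$

The limit $p_0$ may have a null image. This is the form in which we use the idea of [BES2].

## 3. Capping and removable sets

**Lemma 5 (capping).** Let $\mu$ be an area measure of $u$ on $U$. Let $Q\subset U$ be an open cube of side $r$, and let $g:\mathbb R^n\to\mathbb R^N$ be Lipschitz. For every $\varepsilon>0$ there is a Lipschitz map $w$, equal to $g$ outside a compact subset of $Q$, with $\|w-u\|_{L^1(Q)}<\varepsilon$ and
$$A(w,Q)\le K\Big(\mu(Q)+\frac1r\int_Q|u-g|\Big).$$
Here $K$ depends also on $\operatorname{Lip}g$.

*Proof.* First let $v$ be Lipschitz on a closed cube $P$ of side $\ell$. We claim that $v$ is an $L^1$ limit of Lipschitz maps $v_\eta$ that vanish on $\partial P$ and satisfy

$$A(v_\eta,P)\le K\Big(A(v,P)+\frac1\ell\int_P|v|\Big).\tag{3}$$

Fix $z$ in the concentric cube $\frac12P$. For $b\in\partial P$ set
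$$H(b,t)=\begin{cases}v\big(z+(1-t)(b-z)\big),&0\le t\le1,\\(2-t)\,v(z),&1\le t\le2.\end{cases}$$
Define $v_\eta$ on a shrunken copy of $P$, and on the remaining collar, by
$$v_\eta\big(z+(1-2\eta)(x-z)\big)=v(x)\quad(x\in P),$$
$$v_\eta\big(z+(1-2\eta+\eta t)(b-z)\big)=H(b,t).$$
These maps are Lipschitz, vanish on $\partial P$, and converge to $v$ in $L^1$. By (2), applied face by face, $A(v_\eta,P)$ tends to $A(v,P)$ plus the area of $(b,t)\mapsto(b,H(b,t))$.

The part $1\le t\le2$ has area $2n\ell^{n-1}|v(z)|$. The part $0<t<1$ is a reparametrization of $x\mapsto(\pi_z(x),v(x))$, where $\pi_z$ is the radial projection from $z$ onto $\partial P$. The differential $D\pi_z(x)$ has rank at most $n-1$ and norm at most $K\ell/|x-z|$. So $(x,y)\mapsto(\pi_z(x),y)$ expands $n$-volume by at most $K(\ell/|x-z|)^{n-1}$. The added area is therefore at most
$$K\int_P\Big(\frac{\ell}{|x-z|}\Big)^{n-1}a(\nabla v(x))\,dx+2n\ell^{n-1}|v(z)|.$$
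The mean of $(\ell/|x-z|)^{n-1}$ over $z\in\frac12P$ is at most $K$. Hence some $z$ gives (3) for all small $\eta$.

Now take a closed cube $P\subset Q$ of side at least $r/2$ with $\|u-g\|_{L^1(Q\setminus P)}<\varepsilon/2$. Since $\mu(Q)\ge|Q|>0$, a late term $v_k$ of the recovery sequence satisfies
$$A(v_k,P)\le2\mu(Q),\qquad\|v_k-u\|_{L^1(Q)}<\min\{\varepsilon/4,\ r\mu(Q)\}.$$
Apply the claim to $v_k-g$, extend the result by zero, and add $g$. The estimate follows from (3) and (F4). ∎

The cube $Q$ is open, so area concentrating on $\partial Q$ does not enter the estimate.

**Proposition 6.** Let $C\ne\emptyset$ be closed in $\Omega$, let $d=\operatorname{dist}(\cdot,C)$, and let $g:\mathbb R^n\to\mathbb R^N$ be Lipschitz. Suppose that $F(u,\Omega\setminus C)<\infty$, that $u=g$ a.e. on $C$, and that
$$\int_{D\setminus C}\frac{|u-g|}{d}<\infty\quad\text{for every compact }D\subset\Omega.$$
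Then, for every compact $E\subset C$,
$$S(u,E)\le\lim_{\delta\to0}F(u,E_\delta)\le\int_Ea(\nabla g).$$

*Proof.* Let $\mu$ be an area measure on $\Omega\setminus C$, and assume $E_{2\delta}\Subset\Omega$. Take a Whitney decomposition of $\mathbb R^n\setminus\overline C$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,C)\le4\operatorname{diam}Q$. Let $Q_1,Q_2,\dots$ be the open Whitney cubes meeting $E_\delta$. They lie in $E_{2\delta}\setminus C$ and cover almost all of $E_\delta\setminus C$.

Define $w_m$ on $Q_1,\dots,Q_m$ by Lemma 5 with $\varepsilon=m^{-2}$, and put $w_m=g$ elsewhere. Each $w_m$ is Lipschitz, and $w_m\to u$ in $L^1(E_\delta)$. On $Q_i$ the function $d$ is comparable to the side length. Thus
$$F(u,E_\delta)\le A(g,E_\delta)+K\mu(E_{2\delta}\setminus C)+K\int_{E_{2\delta}\setminus C}\frac{|u-g|}{d}.$$
The sets $E_{2\delta}\setminus C$ decrease to the empty set as $\delta\to0$, so the last two terms tend to zero. ∎

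**Corollary 7.** Suppose that $C\in\mathcal P(\Omega)$, or that $u$ is bounded and $C$ is relatively closed with $1/d\in L^1_{\rm loc}(\Omega)$. Then $S(u,\Omega)\le F(u,\Omega\setminus C)$.

*Proof.* We may assume that $C\neq\emptyset$ and that the right side is finite. In both cases $|C|=0$. It suffices to show that $|u|/d\in L^1_{\rm loc}(\Omega)$. Then Proposition 6 with $g=0$ gives $S(u,C)=0$, since $C$ is $\sigma$-compact, and subadditivity of $S$ concludes. In the second case the integrability is immediate.

Let $C\in\mathcal P(\Omega)$. By (F3), $u\in BV(\Omega\setminus C)$. Almost every line parallel to a coordinate axis misses $C$, so slicing [AFP, §3.11] gives $u\in BV(\Omega)$.

For an affine $(n-2)$-plane $L$ and a compactly supported $\varphi\in BV(\mathbb R^n)$ we have Hardy's inequality
$$\int\frac{|\varphi|}{\operatorname{dist}(\cdot,L)}\le|D\varphi|(\mathbb R^n).$$
For smooth $\varphi$ this follows from $\int_0^\infty|\varphi|\,d\rho\le\int_0^\infty\rho\,|\partial_\rho\varphi|\,d\rho$ in polar coordinates around $L$. The general case follows by mollification.

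On a compact subset of $\Omega$, the function $1/d$ is bounded by a constant plus a finite sum of functions $1/\operatorname{dist}(\cdot,L_i)$. Apply the inequality to $u$ times a cutoff. ∎

## 4. Gluing and the proof of Theorem 2

Two maps that are close in $L^1$ on an interface may be expensive to join across it. They are cheap to join across each small tile of the interface, provided nothing is prescribed on the edges of the tiles.

**Lemma 8.** Let $f\subset\mathbb R^{n-1}$ be a closed cube of side $\delta$, and let $g_0,g_1\in C^1(f;\mathbb R^N)$. There is a Lipschitz homotopy $H:f\times[0,1]\to\mathbb R^N$ from $g_0$ to $g_1$ with
$$\operatorname{Ar}\big((x,t)\mapsto(x,H(x,t))\big)\le K\delta\int_f\big(a(\nabla g_0)+a(\nabla g_1)\big)+\int_f|g_0-g_1|.$$

*Proof.* Let $g\in\{g_0,g_1\}$ and $z\in f$. Put $y=z+t(x-z)$ and $Z(x,t)=(x,g(y))$. At a point with $x\ne z$, take an orthonormal basis with $e_1=(x-z)/|x-z|$, and write $G=\nabla g(y)$. Then
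$$\partial_tZ=|x-z|\,(0,Ge_1),\qquad\partial_{e_i}Z=(e_i,tGe_i).$$
Since $(e_1,tGe_1)\wedge(0,Ge_1)=(e_1,0)\wedge(e_1,Ge_1)$, the Jacobian of $Z$ is at most
$$|x-z|\,\big|(e_1,Ge_1)\wedge(e_2,tGe_2)\wedge\dots\wedge(e_{n-1},tGe_{n-1})\big|\le\sqrt n\,\delta\,a(G).$$
The last step holds because each minor of $G$ is multiplied by a nonnegative power of $t\le1$.

For each $t$,
$$\frac1{|f|}\int_f\int_fa\big(\nabla g(z+t(x-z))\big)\,dx\,dz\le2^{n-1}\int_fa(\nabla g).$$
To see this, change variables from $x$ to $y$ if $t\ge\frac12$, and from $z$ to $y$ otherwise. So the mean of $\operatorname{Ar}(Z)$ over $z\in f$ is at most $K\delta\int_fa(\nabla g)$.

Concatenate three homotopies. Contract $g_0$ to the constant $g_0(z)$ as above, move linearly to $g_1(z)$, and expand to $g_1$. The middle one has area $|f|\,|g_0(z)-g_1(z)|$, with mean $\int_f|g_0-g_1|$. Choose $z$ for which the total area is at most its mean. ∎

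**Lemma 9.** Let $\Omega$ be Lipschitz, and let $F(u,\Omega\setminus D)<\infty$ for a compact $D\subset\Omega$. Put $W_\delta=\Omega\cap(\partial\Omega)_\delta$. Then $F(u,W_\delta)\to0$ as $\delta\to0$.

*Proof.* There is a field $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ such that $\Phi_s=\mathrm{id}+sX$ maps $\overline\Omega$ into $\Omega$ for all small $s>0$. It is obtained by patching the inward directions of the Lipschitz charts with a partition of unity.

Let $\mu$ be an area measure on $\Omega\setminus D$, and assume $W_{2\delta}\cap D=\emptyset$. For small $s$, the set $\Phi_s(\overline{W_\delta})$ is compact in $W_{2\delta}$. By (F4),
$$F(u\circ\Phi_s,W_\delta)\le(1+O(s))\,\mu(W_{2\delta}).$$
As $s\to0$ we have $u\circ\Phi_s\to u$ in $L^1$. Hence $F(u,W_\delta)\le\mu(W_{2\delta})$, which tends to zero. ∎

*Proof of Theorem 2.* Corollary 7 gives "$\le$" in (1), also for the enlarged class. For the converse, let $(U_i)_{i\ge1}$ be an open cover of $\Omega$ with $\sum_iF(u,U_i)<\infty$, and let $\varepsilon>0$.

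Call the situation of Lemma 9 the *finite case*. In that case we add to the cover a set $U_0=W_\delta$ with $F(u,U_0)<\varepsilon$. We shall construct $C\in\mathcal P(\Omega)$, a finite union in the finite case, such that

$$F(u,\Omega\setminus C)\le\sum_iF(u,U_i)+4\varepsilon.\tag{4}$$

This proves the theorem.

*Step 1: a good grid.* Fix a Borel representative of $u$. On each $U_i$ fix a recovery sequence $(v_k^i)$ with area measure $\mu_i$. Consider the closed dyadic cubes of side at most $1$, translated by $\tau\in[0,1]^n$. For almost every $\tau$ the following holds. For every $i$, and every union $\Sigma$ of the boundaries of finitely many grid cubes contained in $U_i$,

$$\mu_i(\Sigma)=0,\qquad\int_\Sigma|v^i_k-u|\,d\mathcal H^{n-1}\to0,\qquad\liminf_k\int_\Sigma a(\nabla v_k^i)\,d\mathcal H^{n-1}<\infty.\tag{5}$$

Indeed, there are countably many conditions. The first holds because only countably many parallel hyperplanes can carry mass. For the other two, let $\Sigma_0$ be the untranslated set and use
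$$\int_{[0,1]^n}\int_{\tau+\Sigma_0}\varphi\,d\mathcal H^{n-1}\,d\tau\le\mathcal H^{n-1}(\Sigma_0)\int\varphi\,dx\qquad(\varphi\ge0).$$
Apply this to $\sum_k|v_k^i-u|$, and, with Fatou's lemma, to $a(\nabla v^i_k)$, all extended by zero outside $U_i$. Fix such a $\tau$.

*Step 2: blocks.* Take the grid cubes that are maximal among those contained in some $U_i$. They cover $\Omega$ and have disjoint interiors. By the Lebesgue number lemma, those meeting a given compact subset of $\Omega$ have sides bounded below. So the family is locally finite in $\Omega$.

In general, call each of these cubes a *block*. In the finite case, merge all the cubes contained in $U_0$ into one block. The remaining cubes meet the compact set $\Omega\setminus U_0$, so they are finitely many. Assign to each block $B$ an index $i(B)$ with $B\subset U_{i(B)}$, using $0$ for the merged block.

An *interface* is an $(n-1)$-dimensional intersection of two cubes from different blocks. It is a face of the smaller cube, and its relative interior meets no third cube. Each block has finitely many interfaces. A point belonging to two blocks lies on an interface, as one sees by passing between adjacent orthants at that point.

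*Step 3: the set $C$.* By (5), for each block $B$ we can choose a subsequence $(v_k^B)$ of $(v_k^{i(B)})$ such that $\int_Ia(\nabla v_k^B)\,d\mathcal H^{n-1}$ is bounded on every interface $I$ of $B$. Enumerate the interfaces $I_1,I_2,\dots$. If $I_h$ separates $B$ and $B'$, put
$$L_h=\sup_k\int_{I_h}a(\nabla v_k^B)+\sup_k\int_{I_h}a(\nabla v_k^{B'}).$$
Divide $I_h$ into equal closed $(n-1)$-cubes, called *tiles*. Choose their side $\delta_h$ so that $K\delta_hL_h\le2^{-h}\varepsilon$, with $K$ from Lemma 8.

Let $C$ be the union of the relative boundaries of all tiles. Then $C\in\mathcal P(\Omega)$, and it is a finite union in the finite case. Note that $C$ does not depend on $k$.

*Step 4: the approximating map.* Let $\gamma>0$. For each block choose a term $v^B$ of its sequence, so late that
$$\sum_B\|v^B-u\|_{L^1(B)}<\gamma,\qquad\sum_h\int_{I_h}|v^B-v^{B'}|<\varepsilon,$$
$$\sum_BA(v^B,B)\le\sum_iF(u,U_i)+\varepsilon.$$
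This is possible by (5), with summable errors, since each block is subject to finitely many conditions. For the last inequality, use $\limsup_kA(v_k^B,B)\le\mu_{i(B)}(B)$ for single cubes, and the fact that their boundaries are $\mu_{i(B)}$-null. For the merged block the upper limit is at most $F(u,U_0)$.

Let $f\subset Q\cap Q'$ be a tile, and let $v,v'$ be the maps chosen on $Q,Q'$. Take coordinates with $f\subset\{x_n=0\}$ and $Q\subset\{x_n\ge0\}$. Let $H$ be the homotopy of Lemma 8 from $v'|_f$ to $v|_f$. Put $e(x')=\operatorname{dist}(x',\partial f)$. For $0<\eta<1$ consider the lens
$$\Lambda_f=\{(x',\eta te(x')):\ x'\in f\setminus\partial f,\ 0\le t\le1\}\subset Q,$$
and define on it
$$w(x',\eta te(x'))=H(x',t)+v(x',\eta te(x'))-v(x',0).$$
This equals $v'$ at $t=0$ and $v$ at $t=1$. The unique nearest point of $\partial Q$ to a point of the lens is $(x',0)$. Hence distinct lenses are disjoint.

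Outside the lenses put $w=v^B$ on $B\setminus C$. Each lens degenerates only along $\partial f\subset C$, so $w$ is locally Lipschitz on $\Omega\setminus C$.

Since $v$ is $C^1$ near $Q$, the $(x',t)$-gradient of $v(x',\eta te(x'))-v(x',0)$ tends to zero in $L^\infty$ as $\eta\to0$. By (2), $A(w,\Lambda_f)$ tends to the area estimated in Lemma 8. Also $\|w-v\|_{L^1(\Lambda_f)}\to0$.

Choose $\eta$ separately for each tile, with summable errors. The minors of a tangential gradient are among those of the full gradient, so we obtain $\|w-u\|_{L^1(\Omega)}<2\gamma$ and
$$A(w,\Omega\setminus C)\le\sum_BA(v^B,B)+\sum_h\Big(K\delta_hL_h+\int_{I_h}|v^B-v^{B'}|\Big)+\varepsilon\le\sum_iF(u,U_i)+4\varepsilon.$$
Letting $\gamma\to0$ with $C$ fixed proves (4). ∎

## 5. Proof of Theorem 3

The statement is local, so assume $F(u,\Omega)<\infty$. Fix a recovery sequence $(v_k)$ with area measure $\mu$, and write $S=S(u,\cdot)$. By (F3),
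$$\sigma_u:=S-a(\nabla u)\mathcal L^n-|D^su|$$
is a finite nonnegative Borel measure. To show that it vanishes on a Borel set, it suffices to consider compact subsets.

### (a) Singularity

For $m\in\mathbb N$, let $G_m$ be the Borel set of points $y$ such that $B(y,1/m)\subset\Omega$, $|u(y)|\le m$, and
$$\int_{B(y,\rho)}|u-u(y)|\le m\rho^{n+1}\qquad\text{for }0<\rho\le1/m.$$
A $BV$ function is differentiable almost everywhere in the $L^1$ sense [AFP, Theorem 3.83]. So the sets $G_m$ cover almost all of $\Omega$. Comparing the integrals over $B(y',|y-y'|)\subset B(y,2|y-y'|)$ for nearby $y,y'\in G_m$, and using $|u|\le m$ otherwise, shows that $u|_{G_m}$ is Lipschitz.

Let $E\subset G_m$ be compact, and let $g$ be a Lipschitz extension of $u|_E$. Let $Q$ be a small Whitney cube of $\mathbb R^n\setminus E$, of side $r$. Comparing $u$ and $g$ with their common value at a nearest point of $E$ gives $\int_Q|u-g|\le K'r|Q|$, with $K'$ independent of $Q$. Thus $|u-g|/\operatorname{dist}(\cdot,E)$ is integrable on $\Omega\setminus E$.

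Proposition 6 with $C=E$ now gives $S(E)\le\int_Ea(\nabla g)=\int_Ea(\nabla u)$. Hence $\sigma_u(G_m)=0$ for all $m$.

### (b) Hypersurfaces

First let $E\subset\Omega$ be a compact subset of $\Gamma=\{x_n=0\}$. Tile $\Gamma$ by cubes of small side $r$, shifted so that their relative boundaries are $S$-null. For each relatively open tile $f$ meeting $E$, let $R=f\times(-r,r)$. Let $Q^\pm$ be the two open cubes forming $R\setminus\Gamma$, and let $c^\pm$ be the means of $u$ on them. Poincaré's inequality, and integration along vertical lines, give
$$\frac1r\int_{Q^\pm}|u-c^\pm|\le K|Du|(Q^\pm)\le K\mu(Q^\pm),\qquad r^{n-1}|c^+-c^-|\le|Du|(R).$$

Apply Lemma 5 in $Q^\pm$ with $g=c^\pm$. The resulting maps are constant near $f$. Join them by affine interpolation across a slab $|x_n|<\eta$. The area over the slab tends to $r^{n-1}|c^+-c^-|$ as $\eta\to0$. Hence
$$F(u,R)\le K\mu(R\setminus\Gamma)+|Du|(R).$$
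The boxes $R$ are disjoint, lie in $E_{nr}$, and cover $S$-almost all of $E$. So
$$S(E)\le K\mu(E_{nr}\setminus\Gamma)+|Du|(E_{nr}).$$
Letting $r\to0$ gives $S(E)\le|Du|(E)=|D^su|(E)$.

For any $L>1$, a $C^1$ hypersurface can be flattened locally by diffeomorphisms as in (F4). These change $S$ and $|Du|$ by factors at most $L^{n+1}$. Summing over a countable Borel partition and letting $L\to1$ proves (b).

### (c) Sets of finite $\mathcal H^{n-q}$ measure

If $q=n$, such sets are finite and (b) applies. Let $q<n$. A Borel set of finite $\mathcal H^{n-q}$ measure splits into two Borel parts. One is covered by countably many $C^1$ submanifolds of dimension $n-q$, and is $\sigma_u$-null by (b). The other is purely $(n-q)$-unrectifiable.

Let $E$ be a compact subset of the second part. By the Besicovitch–Federer theorem [Fe, §3.3], its orthogonal projection onto almost every $(n-q)$-plane is null. After a rotation, its projections onto all coordinate $(n-q)$-planes are null. We show that $S(E)=0$.

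We use the standard retraction onto the $q$-skeleton of a grid. Write $y=z+\xi$ with $z\in\mathbb Z^n$ and $|\xi|_\infty\le\frac12$. Let $t(y)$ be the $(q+1)$-th smallest of $|\xi_1|,\dots,|\xi_n|$, and put
$$\rho(y)_i=z_i+\tfrac12\max\{-1,\min\{1,\xi_i/t(y)\}\}.$$
This map is locally Lipschitz outside the set $\{t=0\}$, which has codimension $q+1$, and $|\nabla\rho|\le K/t$. Thus $\rho\in W^{1,q}_{\rm loc}$. The function $\rho(y)-y$ is periodic and bounded by $\sqrt n$. The values of $\rho$ lie in the closed set $\Sigma$ of points having at least $n-q$ coordinates in $\mathbb Z+\frac12$.

Assume $E_{2\delta}\Subset\Omega$ and $\sqrt n\,h<\delta$. Take $\tau$ uniformly distributed in $[0,h]^n$, and put
$$\rho_\tau(x)=\tau+h\rho\Big(\frac{x-\tau}h\Big),\qquad w_{k,\tau}=v_k\circ\rho_\tau\in W^{1,q}(E_\delta).$$
By the property of the projections, $\tau+h\Sigma$ misses $E$ almost surely. So there is $\gamma>0$ such that the event $T=\{\tau:(\tau+h\Sigma)\cap E_\gamma=\emptyset\}$ has probability at least $\frac12$.

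Put $\varphi_k=a(\nabla v_k)\mathbf 1_{E_{2\delta}\setminus E_\gamma}$. For $\tau\in T$, (F2) and the Cauchy–Binet formula give
$$F(w_{k,\tau},E_\delta)\le K\int_{E_\delta}(1+|\nabla\rho_\tau|)^q\,\varphi_k\circ\rho_\tau\,dx.$$
By periodicity, the mean of the last integral over all $\tau$ is
$$\int_{[0,1]^n}(1+|\nabla\rho(y)|)^q\int_{E_\delta}\varphi_k\big(x+h(\rho(y)-y)\big)\,dx\,dy\le K\int\varphi_k.$$
In the same way, the mean of $\|w_{k,\tau}-u\|_{L^1(E_\delta)}$ is at most
$$\|v_k-u\|_{L^1(\Omega)}+\sup_{|b|\le\sqrt nh}\|u(\cdot+b)-u\|_{L^1(E_\delta)}.$$
By Markov's inequality, some $\tau\in T$ satisfies both bounds up to a factor $5$.

Now $\limsup_k\int\varphi_k\le\mu(\overline{E_{2\delta}}\setminus E)$. Let $k\to\infty$ and then $h\to0$. Lower semicontinuity yields
$$S(E)\le F(u,E_\delta)\le K\mu(\overline{E_{2\delta}}\setminus E).$$
The right side tends to zero with $\delta$. ∎

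## 6. Proof of Theorem 4

### A family of homeomorphisms

Let $q\ge2$. Fix $\theta_j\in(\frac12,1)$ with $\kappa:=\prod_{j\ge0}\theta_j^q>0$. Integers $m_j\ge2$ and numbers $s_j\in(0,\frac14]$ will be chosen later.

We construct bi-Lipschitz homeomorphisms $g_j$ of $[0,1]^q$, and finite families $\mathcal Q_j$ of disjoint congruent closed cubes with union $C_j$. On each cube of $\mathcal Q_j$, the map $g_j$ will be affine with gradient $\lambda_jI$. Start with $g_0=\mathrm{id}$ and $C_0=[0,1]^q$.

Divide each cube of $\mathcal Q_j$ into $m_j^q$ equal cubes $R=z+h[-1,1]^q$. Let $\phi_j$ be the piecewise linear function with nodes $\phi_j(0)=0$, $\phi_j(s_j)=\theta_j$, $\phi_j(1)=1$. On $R$ put
$$g_{j+1}(z+h\xi)=g_j\Big(z+h\,\phi_j(|\xi|_\infty)\frac{\xi}{|\xi|_\infty}\Big),$$
and put $g_{j+1}=g_j$ outside $C_j$. Let $\mathcal Q_{j+1}$ consist of the concentric cubes $s_jR$. Then

$$|C_j|\le4^{-qj},\qquad\kappa\le\lambda_j^q|C_j|=\prod_{i<j}\theta_i^q\le1.\tag{6}$$

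All later maps send $R$ onto the same cube $g_j(R)$. The cubes of $\mathcal Q_j$ and their images have side at most $2^{-j}$. Hence $g_j$ and $g_j^{-1}$ converge uniformly, and $g=\lim g_j$ is a homeomorphism. Whatever the later choices are,

$$\|g-g_j\|_\infty\le\sqrt q/m_j.\tag{7}$$

We have $g=g_j$ outside $C_j$. So $g$ is locally Lipschitz outside the compact null set $C_\infty=\bigcap_jC_j\subset(0,1)^q$.

On $R$ we have $|\nabla g_{j+1}|\le K\lambda_j/|\xi|_\infty$. For $1\le p<q$, (6) therefore gives
$$\int|\nabla g_{j+1}-\nabla g_j|^p\le K_p\lambda_j^p|C_j|\le K_p|C_j|^{1-p/q}.$$
So $g_j\to g$ in $W^{1,p}$. Since $\int|\det\nabla g_j|=1$ and $a(G)\le K(1+|G|^{q-1})+|\det G|$, the areas of the graphs of the $g_j$ are bounded.

On $\Omega=(0,1)^q\times(0,1)^{n-q}$ define the $\mathbb R^N$-valued maps
$$u_j(x',x'')=(g_j(x'),0),\qquad u(x',x'')=(g(x'),0),$$
and put $C=C_\infty\times(0,1)^{n-q}$. By (F1) and (F3),

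$$F(u,\Omega)<\infty,\qquad S(u,\Omega\setminus C)=F(u,\Omega\setminus C)=\int_\Omega a(\nabla u).\tag{8}$$

### (i) Rapid subdivision

Divide $[\frac14,\frac34]^{n-q}$ into equal cubes $Q''$ of side $2^{-j-1}$. Let $\mathcal B_j$ be the finite family of interiors of the boxes $Q\times Q''$ with $Q\in\mathcal Q_j$. If $n=q$, the second factor is absent. For $P\in\mathcal B_j$ we have
$$F(u_j,P)=A(u_j,P)\ge\lambda_j^q|P|.$$
By lower semicontinuity and (7), we can choose $m_j$ so large that, regardless of all later choices,
$$F(u,P)\ge\tfrac12\lambda_j^q|P|\qquad\text{for every }P\in\mathcal B_j.$$
Then choose $s_j$ so small that $\sum_{Q\in\mathcal Q_{j+1}}(\operatorname{diam}Q)^{1/(j+1)}\le1$. This makes $C_\infty$ zero-dimensional in the Hausdorff sense, so $C$ has Hausdorff dimension $n-q$.

Let $(U_i)$ be an open cover of $C$. The closure of every $P\in\mathcal B_j$ meets the compact set $C_\infty\times[\frac14,\frac34]^{n-q}$, and the diameters tend to zero. So for large $j$ each $P$ lies in some $U_i$. The boxes are disjoint, and superadditivity with (6) gives
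$$\sum_iF(u,U_i)\ge\sum_{P\in\mathcal B_j}F(u,P)\ge2^{q-n-1}\kappa.$$
Hence $S(u,C)>0$. With (8), this proves (i).

### (ii) Self-similar subdivision

Let $q=n=N$, $m_j=2$ and $s_j=\frac14$. The cubes of $\mathcal Q_j$ have side $8^{-j}$, so
$$|\{\operatorname{dist}(\cdot,C)\le8^{-j}\}|\le3^n4^{-nj}.$$
Since $4^n>8$, the function $1/\operatorname{dist}(\cdot,C)$ is integrable on $\Omega$. Proposition 6, with the zero map as background, gives $F(u,C_\delta)\to0$, where $C_\delta$ is the $\delta$-neighbourhood of $C$. We take $U=\Omega\setminus C$ and $V=C_\delta$ with $\delta$ small. By (8), it remains to prove that $F(u,\Omega)>\int_\Omega a(\nabla u)$.

We use the structure theorem for limits of graphs ([GMS, Chapter 4], recalled in [MS, §2]). It says the following. Suppose uniformly bounded $C^1$ maps $v_k$ have bounded areas and converge to $u$ in $L^1$. Then a subsequence of their graphs converges to a current $G_u+T$ without boundary in $\Omega\times\mathbb R^N$, where $G_u$ is the graph current of $u$, and
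$$\int_\Omega a(\nabla u)+\mathbf M(T)\le\liminf_kA(v_k,\Omega).$$
Our recovery sequence can be made uniformly bounded by composing with a bounded smooth $1$-Lipschitz map that is the identity on $[0,1]^n$.

Suppose that $F(u,\Omega)=\int_\Omega a(\nabla u)$. Then $T=0$, so $\partial G_u=0$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near the first-generation set $C_1$. Testing with $\zeta(x)\,y^1\,dy^2\wedge\dots\wedge dy^n$, cut off for large $y$, gives
$$\int\zeta\det\nabla u=-\int u^1\,d\zeta\wedge du^2\wedge\dots\wedge du^n.$$
The same identity holds for the Lipschitz maps $u_j$. For $j\ge1$ the right sides agree, because $u_j=u$ near the support of $d\zeta$. Therefore
$$\int_{C_j}\det\nabla u=\int_{C_j}\det\nabla u_j\ge\kappa.$$
This is impossible, since $\det\nabla u\in L^1$ and $|C_j|\to0$. So (ii) holds.

### (iii) Accumulation at the boundary

Let $n=N=2$. Choose open squares $Q_i\Subset\Omega$, $i\in\mathbb N$, of sides $r_i\le2^{-i}$, with disjoint closures, forming a locally finite family in $\Omega$. Fix $\psi\in C_c^\infty((0,1)^2;\mathbb R^2)$ with $\int|\det\nabla\psi|=2$. Let $\psi_i$ be its copy on $Q_i$, rescaled in the source only. Then $F(\psi_i,Q_i)\ge2$.

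Divide $Q_i$ into $m^2$ equal squares, and replace $\psi_i$ on each by its value at the centre. For large $m$, the resulting map $w_i$ has compact support in $Q_i$, and $F(w_i,Q_i)\ge1$ by lower semicontinuity. Counting edges gives $|Dw_i|(Q_i)\le2r_i\operatorname{Lip}\psi$.

Put $u=\sum_iw_i$. A compact $D\subset\Omega$ misses infinitely many $Q_i$, so $F(u,\Omega\setminus D)=\infty$.

On the other hand, apply Lemma 5 with $g=0$ in each of the small squares, on which $u$ is constant. This shows that $F(u,V)<\infty$ for every open $V\Subset\Omega$. The map $u$ is locally constant outside a locally finite union of segments, so $\sigma_u=0$ by Theorem 3(b). Hence $S(u,\Omega)=|\Omega|+|Du|(\Omega)<\infty$. ∎
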